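\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{propri}[prop]{Properties}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\iet}{\mathcal G}
\newcommand{\PC}{\mathsf{PC}}\newcommand{\PL}{\mathsf{PL}}
\newcommand{\Disc}{\mathsf{Disc}}\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\id}{\mathsf{Id}}

\title[Free actions by piecewise continuous bijections]{Piecewise continuous bijections of the interval\\ Free actions and a sharp H\"older theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
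Guelman and Liousse proved that a finitely generated group that contains $\Z^2$ and acts freely by interval exchange transformations is conjugate to a group that permutes and rotates finitely many circles. We obtain this conclusion for every freely acting group that is neither locally finite nor virtually cyclic, and we show that it can fail for each of the other infinite groups that act freely. The number of circles is at most $\frac32d^2$ when the generators have at most $d$ discontinuities each, and the exponent is optimal.

This rigidity extends to arbitrary bijections of $[0,1)$ with finitely many discontinuities, with homeomorphisms in place of rotations. As a consequence, a group acts freely by such bijections if and only if it is countable and locally finite, or it is virtually a subgroup of $\R/\Z$.
\end{abstract}

\maketitle

\section{Introduction.}

\begin{defi}
Let $I=[0,1)$. When counting discontinuities, we give $I$ the topology of the circle $\R/\Z$. A bijection $g$ of $I$ is \textbf{piecewise continuous} if its set of discontinuity points $\Disc(g)$ is finite, and we write $d(g)=\#\Disc(g)$. These maps form a group $\PC$. Nothing is required of the orientation of the pieces or of the values at the discontinuity points.

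\smallskip
The map $g$ is an \textbf{interval exchange transformation (IET)} if $I$ splits into finitely many intervals $[a,b)$ on each of which $g$ is a translation. The group of IETs is $\iet$. The map $g$ is \textbf{piecewise $C^2$} if, outside a finite set, $I$ splits into finitely many open intervals on each of which $g$ extends to a $C^2$ diffeomorphism between compact intervals. Affine interval exchanges are examples.

\smallskip
A subgroup of $\PC$ \textbf{acts freely} if none of its non trivial elements has a fixed point. A map without periodic points is \textbf{aperiodic}. Finite groups count as virtually cyclic.
\end{defi}

H\"older's Theorem identifies the groups that act freely by circle homeomorphisms: they are the subgroups of $\R/\Z$. For IETs, Guelman and Liousse \cite{GL} showed that the role of the rotation group is played by the following groups.

\begin{defi}
For $n\geq1$, let $I_i=[\frac{i-1}n,\frac in)$, $1\le i\le n$. The group $\boldsymbol{G_n}$ consists of the IETs
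$$\frac{i-1+x}{n}\longmapsto\frac{\sigma(i)-1+\{x+\alpha_i\}}{n}\qquad(1\le i\le n,\ x\in I),$$
where $\sigma\in\mathcal S_n$, $\alpha_1,\dots,\alpha_n\in\R$ and $\{\cdot\}$ is the fractional part. So $G_n$ permutes and rotates the $n$ circles obtained by closing up the $I_i$.

A group $G<\iet$ is \textbf{$\PL\circ\iet$-conjugate} to a subgroup of $G_n$ if $(PE)G(PE)^{-1}<G_n$ for some $E\in\iet$ and some increasing homeomorphism $P$ of $[0,1)$ whose inverse is affine on each $I_i$.
\end{defi}

Theorem 1 of \cite{GL} says that \emph{a finitely generated subgroup of $\iet$ that acts freely and contains $\Z^2$ is $\PL\circ\iet$-conjugate to a subgroup of some $G_n$}. We remove finite generation, the copy of $\Z^2$, and the assumption that the maps are IETs.

\begin{theo}\label{rigid}
Let $G<\PC$ act freely, and suppose that $G$ is neither locally finite nor virtually cyclic. Then there is an integer $n=n(G)$ with the following properties.
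\begin{enumerate}
\item A piecewise isometric bijection conjugates $G$ to a group of homeomorphisms of a disjoint union of $n$ circles. This determines $n$.
\item If $G<\iet$, then $G$ is $\PL\circ\iet$-conjugate to a subgroup of $G_n$.
\item If the elements of $G$ are piecewise $C^2$, then $G$ is conjugate in $\PC$ to a subgroup of $G_n$.
\end{enumerate}
\end{theo}

For instance, this applies to $\Z[\frac12]$ and to $\Z\times(\Q/\Z)$, although all their finitely generated subgroups are virtually cyclic.

No bound for $n$ is given in \cite{GL}. The next result provides one, which does not depend on the number of generators.

\begin{theo}\label{bound}
Let $G$ be as in Theorem \ref{rigid} and $d\geq1$. If $G$ is generated by maps having at most $d$ discontinuities each, then
$$n(G)\le\tfrac32\,d^2\qquad\text{and}\qquad d(g)\le3d^2\ \text{ for all }g\in G.$$
In particular, $G$ has an abelian subgroup of index at most $\frac32d^2$. For every multiple $d$ of $3$, there is such a group $G<\iet$, isomorphic to $\Z^2$, with $n(G)=d^2/9$.
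\end{theo}

Theorem \ref{rigid} is proved in two steps. The first one is needed because a subgroup of $\PC$ has no obvious invariant measure, and its orbits may grow exponentially.

\begin{prop}\label{reduction}
Every subgroup of $\PC$ that acts freely is isomorphic to a subgroup of $\iet$ that acts freely.
\end{prop}

The second one reconstructs the circles from a single element of infinite order. Its hypothesis is weaker than that of Theorem \ref{rigid}.

\begin{prop}\label{index}
Let $G<\PC$ act freely. If some $f\in G$ of infinite order satisfies $[G:\langle f\rangle]>d(f)$, then the conclusions of Theorem \ref{rigid} hold.
\end{prop}

In the other direction, none of the excluded infinite groups that can act freely is rigid.

\begin{prop}\label{flexible}
Let $\Gamma$ be an infinite group that is virtually cyclic, or countable and locally finite. Then $\Gamma$ has a free action by IETs in which the number of discontinuities is unbounded. For this action, all three conclusions of Theorem \ref{rigid} fail.
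\end{prop}

These results lead to the exact analogue of H\"older's Theorem.

\begin{theo}\label{holder}
For a group $\Gamma$, the following assertions are equivalent.
\begin{enumerate}
\item $\Gamma$ acts freely on $[0,1)$ by piecewise continuous bijections.
\item $\Gamma$ acts freely on $[0,1)$ by IETs.
\item $\Gamma$ is countable and locally finite, or a finite index subgroup of $\Gamma$ embeds in $\R/\Z$.
\end{enumerate}
\end{theo}

For finitely generated groups, the equivalence of (2) and (3) is in \cite{GL}. The general case cannot be read off from finitely generated subgroups: those of $\Z\times\bigoplus_{\N}\Z/2\Z$ all act freely, while the group itself does not.

\begin{coro}\label{sharp}
Let $\Gamma$ be an infinite group that has a free action by IETs. All its free actions by IETs are $\PL\circ\iet$-conjugate to actions in some $G_n$ if and only if $\Gamma$ is neither locally finite nor virtually cyclic.
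\end{coro}

We also obtain complete conjugacy invariants. A \textbf{block} of $\Gamma$ is a triple $(H,\chi,\ell)$, taken up to conjugation by $\Gamma$, where $H<\Gamma$ has finite index, $\chi:H\to\R/\Z$ is an injective morphism and $\ell>0$.

\begin{coro}\label{invariants}
Let $\Gamma$ be neither locally finite nor virtually cyclic. The free actions of $\Gamma$ by IETs, up to conjugacy in $\iet$, are in bijection with the finite multisets of blocks $(H_j,\chi_j,\ell_j)$ such that $\sum_j[\Gamma:H_j]\,\ell_j=1$.
\end{coro}

Finally, in Theorem 1 of \cite{GL}, whose groups are virtually abelian, freeness can be replaced by a condition on the size of the orbits.

\begin{theo}\label{nonfree}
Let $G<\iet$ be finitely generated and virtually abelian. If no $G$-orbit is a finite union of orbits of cyclic subgroups of $G$, then $G$ is $\PL\circ\iet$-conjugate to a subgroup of some $G_n$.
\end{theo}

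Besides \cite{GL}, two lines of work are close to ours. The first removes discontinuities by cutting and regluing the interval. For one IET, this is done by Novak \cite{No} and by Dahmani, Fujiwara and Guirardel \cite{DFG1}. Cornulier \cite{Cor} proved a general regularization theorem for groups whose elements have boundedly many discontinuities, and Guelman and Militon \cite{GM} treat generalized IETs whose iterates have this property. In Theorems \ref{rigid} and \ref{bound}, boundedness is part of the conclusion. Our Lemma \ref{limits} is a form of the regluing construction. It is also related to Cornulier's rigidity theorem for free actions of one-ended groups (\cite{Near}, Theorem 7.C.1); we make no assumption on ends.

The second is the work of Malicet and Militon \cite{MM} on groups of locally monotone homeomorphisms of a compact subset of $\R$. Using random walks, they show in their Section 3 that such a group has local contractions, and so does not act freely, unless it preserves a probability measure. Lemma \ref{trichotomy} is the version of their result that we need, and we give a direct proof of it. They also observe that an invariant measure without atoms gives a semiconjugacy to interval exchanges, as in Lemma \ref{measure}. Other borrowed ideas are indicated where they are used.

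\section{Preliminaries.}

\subsection{Known results.}\label{known}
We use the following statements.

\begin{enumerate}[(A)]
\item (H\"older; see \cite{Gh}, Section 6, or \cite{Na}, Section 2.2.) A group with a bi-invariant Archimedean total order embeds in $\R$. A group acting freely by homeomorphisms of a circle preserves the orientation and embeds in $\R/\Z$.
\item (Denjoy; see \cite{He}, Chapter VI, on maps of class $P$.) An aperiodic piecewise $C^2$ homeomorphism of a circle is topologically conjugate to an irrational rotation.
\item (\cite{GL}, Remark 1.2, based on \cite{Gro} and \cite{DFG2}.) A finitely generated group acting freely by IETs is virtually abelian.
\item (Justin \cite{Ju}; Wilkie and van den Dries \cite{WD}.) If a group with a given finite generating set is not virtually cyclic, then for every $k\geq0$ it has at least $k+1$ elements of word length exactly $k$.
\item (Mayer, Keane, Arnoux; see \cite{GL}, Section 2.2.) The set of non periodic points of an IET is a finite union of invariant sets, its \textbf{minimal components}. Each of them is a finite union of intervals $[a,b)$ in which every orbit is dense.
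\end{enumerate}

We also use the standard induction of actions (compare \cite{GL}, Proposition 2.1).

\begin{lemm}\label{induce}
Let $H<\Gamma$ have finite index $N$. A free action of $H$ by IETs induces a free action of $\Gamma$ by IETs, in which $H$ preserves $[0,\frac1N)$ and acts there by a rescaled copy of the given action.
\end{lemm}

\begin{proof}
Let $t_1=1,t_2,\dots,t_N$ represent the left cosets of $H$. If $gt_i=t_jh$ with $h\in H$, set
$$g\Bigl(\frac{i-1+x}N\Bigr)=\frac{j-1+h(x)}N\qquad(x\in I).$$
This is an action by IETs. At a fixed point of $g$ we have $i=j$ and $h(x)=x$, so $h=1$ and $g=1$.
\end{proof}

\subsection{Sides and gluings.}
A continuous injection of an open arc into the circle is a homeomorphism onto an open arc. Hence $g\in\PC$ is a local homeomorphism outside $\Disc(g)$, and we have $d(g^{-1})=d(g)$ and $d(gh)\le d(g)+d(h)$.

Each $x\in I$ has two \textbf{sides}: $x^+$, represented by the short intervals $(x,x+\varepsilon)$, and $x^-$, represented by the short intervals $(x-\varepsilon,x)$. We also write $1^-$ for $0^-$. Let $X$ be the set of all sides. A map $g\in\PC$ sends short representatives of a side $\xi$ onto short representatives of a side $g\xi$, and this defines an action of $\PC$ on $X$. Writing $s_0(x)=\{x^-,x^+\}$, we have
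\begin{equation}\label{cont}
x\notin\Disc(g)\iff g\,s_0(x)=s_0(gx).
\end{equation}

\begin{defi}
A \textbf{gluing} is a partition of $X$ into pairs $s(x)$, indexed by $x\in I$, such that the set $\Supp(s)=\{x: s(x)\neq s_0(x)\}$ is finite. It is \textbf{oriented} if $x^+\in s(x)$ for all $x$. By \eqref{cont}, the formula $(g\cdot s)(gx)=g\,s(x)$ defines an action of $\PC$ on gluings.

We denote by $I_s$ the set $I$ with the following topology: a neighborhood of $x$ is a set that contains $x$ and a representative of each side in $s(x)$.
\end{defi}

The space $I_{s_0}$ is the usual circle. If $F=\Supp(s)$ is not empty, then the pairs $s(x)$, $x\in F$, partition the sides of the points of $F$. So $I_s$ is a finite graph with vertex set $F$, whose edges are the arcs of $(\R/\Z)\setminus F$ and whose vertices have degree $2$. In all cases, $I_s$ is a disjoint union of at most $\max(1,\#F)$ circles. We give them the length coming from $I$, so that the identity map $I\to I_s$ is piecewise isometric.

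Conversely, a bijection with finitely many discontinuities from $I$ onto a finite disjoint union of circles is a homeomorphism from some $I_s$: define $s(x)$ by pulling back the two sides of the image of $x$. In particular, $G_n$ preserves an oriented gluing whose circles are the $I_i$.

\begin{propri}\label{glue}
Let $s,s'$ be gluings and $g\in\PC$.
\begin{enumerate}[(a)]
\item $g$ is a homeomorphism from $I_s$ to $I_{s'}$ if and only if $g\cdot s=s'$.
\item If $g\cdot s=s$ and $F=\Supp(s)$, then $F\triangle g^{-1}F\subseteq\Disc(g)\subseteq F\cup g^{-1}F$.
\item An aperiodic map preserves at most one gluing.
\item If $G<\iet$ preserves an oriented gluing $s$, then $G$ is $\PL\circ\iet$-conjugate to a subgroup of $G_n$, where $n$ is the number of circles of $I_s$.
\end{enumerate}
\end{propri}

\begin{proof}
(a) The pair $s(x)$ is the set of sides whose representatives shrink to $x$ in $I_s$. So the gluing and the topology determine each other.

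\smallskip
(b) We have $g\,s(x)=s(gx)$. If $x$ and $gx$ are both outside $F$, this reads $g\,s_0(x)=s_0(gx)$. If exactly one of them is in $F$, it gives $g\,s_0(x)\neq s_0(gx)$. We conclude by \eqref{cont}.

\smallskip
(c) The set where two invariant gluings differ is finite and invariant, hence empty.

\smallskip
(d) Cut $I$ at $\Supp(s)\cup\{0\}$ into intervals $[a,b)$. In $I_s$, the interval $[a,b)$ is followed by the interval $[a',b')$ for which $s(a')=\{b^-,a'^+\}$. The circles of $I_s$ are the resulting cycles of intervals, and they inherit the orientation of $I$. Let $E$ be an IET that lays these intervals end to end, one cycle after another. It maps the $i$-th circle onto a half-open interval $J_i$, and it is an orientation preserving isometry once the ends of $J_i$ are identified.

An element $g\in G$ is a homeomorphism of $I_s$ and is locally a translation outside a finite set. So it preserves length and orientation. Therefore $EgE^{-1}$ maps each $J_i$ onto some $J_k$ of the same length, by a rotation followed by a translation. Let $P$ map each $J_i$ onto $I_i$ by an increasing affine map. Its slopes on $J_i$ and $J_k$ are equal, so $(PE)g(PE)^{-1}\in G_n$.
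\end{proof}

\section{Proof of Proposition \ref{reduction}.}

In this section, an \textbf{interval} is a non empty open subinterval of $(0,1)$, unless it is written otherwise. We say that $g\in\PC$ is \textbf{monotone on} an interval $J$ if $g_{|J}$ is continuous as a real function. It is then a monotone homeomorphism onto an interval. Every $g$ is monotone on each component of the complement of the finite set $B(g)=\Disc(g)\cup\{0,g^{-1}(0)\}$.

Order $X$ from $0^+$ to $1^-$ by $x^-<x^+<y^-$ for $x<y$. This order is complete, so the order topology is compact and Hausdorff. For an interval $J=(a,b)$, let $\widehat J=[a^+,b^-]$ be the set of sides that have a representative in $J$. These sets form a basis of the topology. If $g$ is monotone on $J$ then $g\widehat J=\widehat{gJ}$, so $\PC$ acts on $X$ by homeomorphisms. Note that a free action on $I$ need not be free on $X$.

\subsection{Contractions or an invariant measure.}
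The next proof adapts the construction of Haar measure by covering numbers; see Sacksteder \cite{Sa} for invariant measures of equicontinuous pseudogroups. No equicontinuity is needed here, because covering numbers of intervals are additive up to an error of $1$.

\begin{lemm}\label{trichotomy}
Every subgroup $G<\PC$ has one of the following properties.
\begin{enumerate}[(a)]
\item $G$ has a finite orbit in $X$.
\item Some $g\in G$ is monotone on an interval $V$ and satisfies $\overline{gV}\subset V$.
\item $G$ preserves a Borel probability measure on $I$ without atoms.
\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that (a) fails, and let $K\subseteq X$ be a minimal non empty closed invariant set. It is infinite. Its accumulation points form a non empty closed invariant subset, so $K$ has no isolated point.

Fix $\xi\in K$ and representatives $U_1\supset U_2\supset\cdots$ of $\xi$ whose lengths tend to $0$. Call an interval $J$ \textbf{$k$-small} if some $g\in G$ is monotone on $J$ and maps it into $U_k$. This property passes to subintervals. For an interval $A$, let $N_k(A)$ be the least number of pairwise disjoint $k$-small intervals $J_i\subseteq A$ such that
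$$\widehat A\cap K\subseteq\bigcup_i\widehat{J_i}.$$
This number is finite. Indeed, by minimality every point of $K$ has a $k$-small representative $J$. Finitely many of the sets $\widehat J$ cover $K$, and it remains to cut these intervals at all their endpoints and at those of $A$.

For $a<b<c$, at most one interval of a disjoint family contains $b$. Hence
\begin{equation}\label{add}
N_k((a,c))\le N_k((a,b))+N_k((b,c))\le N_k((a,c))+1.
\end{equation}
If $g\in G$ is monotone on $A$, it exchanges the $k$-small subintervals of $A$ with those of $gA$. Since $gK=K$, we get
\begin{equation}\label{inv}
N_k(gA)=N_k(A).
\end{equation}
The sequence $N_k=N_k((0,1))$ is positive and non decreasing, and $N_k(A)\le N_k$. There are two cases.

\smallskip
$\bullet$ \emph{The sequence is bounded by $N$.} Choose pairwise disjoint representatives $V_0,\dots,V_{2N}$ of $2N+1$ points of $K$. For each $k$, a family realizing $N_k$ has at most $2N$ endpoints, so some $V_j$ contains none of them. This $V_j$ meets an interval of the family, so it is contained in it and is $k$-small. Thus one of the $V_j$, say $V$, is $k$-small for infinitely many $k$.

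As $K$ has no isolated point, $\widehat V\cap K$ is infinite. So there is an interval $W$ with $\overline W\subset V$ and $\widehat W\cap K\neq\emptyset$. By minimality, $h\xi\in\widehat W$ for some $h\in G$. For large $k$, the map $h$ is monotone on $U_k$ and $hU_k\subseteq W$. Take such a $k$ for which $V$ is $k$-small, and $g\in G$ monotone on $V$ with $gV\subseteq U_k$. Then $hg$ satisfies (b).

\smallskip
$\bullet$ \emph{The sequence tends to infinity.} Let $m(A)$ be the limit of $N_k(A)/N_k$ along a fixed non principal ultrafilter. Then $m((0,1))=1$. By \eqref{add}, $m((a,c))=m((a,b))+m((b,c))$. By \eqref{inv}, $m(gA)=m(A)$ whenever $g\in G$ is monotone on $A$.

Define the mass of a side as the infimum of $m$ over its representatives. The mass is $G$-invariant. Finitely many distinct sides have disjoint representatives, so their masses add up to at most $1$. All orbits in $X$ are infinite, so every side has mass $0$. Hence $x\mapsto m((0,x))$ is the distribution function of a probability measure $\mu$ without atoms. For $g\in G$, we have $\mu(gA)=\mu(A)$ for all intervals $A$ that avoid $B(g)$, and finite sets are null. So $\mu$ is invariant, which is (c).
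\end{proof}

\subsection{The two cases that occur for free actions.}

\begin{lemm}\label{side}
If $H<\PC$ acts freely on $I$ and fixes a side, then $H$ embeds in $\R$.
\end{lemm}

\begin{proof}
We treat a side $b^-$ with $0<b\le1$; the other case is symmetric. Each element of $H$ is continuous and increasing on some interval $(a,b)$, and tends to $b$ at $b$. If $g\neq h$, then $g(x)-h(x)$ never vanishes, by freeness. So it has constant sign on any connected set where both real functions are continuous. Write $g\prec h$ if $g(x)<h(x)$ for all $x<b$ close to $b$. This is a bi-invariant total order on $H$.

Let $g\succ\id$ and $h\in H$. Choose $a<b$ such that $g$ and $h$ are continuous and increasing on $[a,b)$. Then $x<g(x)<b$ on $[a,b)$, so all positive powers of $g$ are continuous there. The sequence $g^k(a)$ increases to $b$, since a smaller limit would be a fixed point. Therefore $g^k(a)>h(a)$ for some $k$. By constancy of the sign, $g^k\succ h$. The order is Archimedean, and (A) applies.
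\end{proof}

\begin{lemm}\label{measure}
If $G<\PC$ acts freely and preserves a probability measure $\mu$ without atoms, then $G$ has a free action by IETs.
\end{lemm}

\begin{proof}
We use $\mu$ as a coordinate, and we remove the decreasing pieces by the usual doubling of the interval. Let $\psi(x)=\mu([0,x))$ for $x\in[0,1]$, and define $\Phi:X\to[-1,1]$ by $\Phi(x^\pm)=\pm\psi(x)$, with $\Phi(1^-)=-1$. Since $\psi$ is continuous, the image of $\Phi$ contains $[-1,1)$.

Let $g\in G$ and let $J$ be a component of $(0,1)\setminus B(g)$. Put $\epsilon=1$ if $g$ increases on $J$ and $\epsilon=-1$ otherwise. By invariance of $\mu$, there is a constant $c$ with $\psi(gx)=\epsilon\psi(x)+c$ on $J$. For $x\in J$ and a sign $\sigma$, we have $g(x^\sigma)=(gx)^{\epsilon\sigma}$, and so
$$\Phi(g(x^\sigma))=\Phi(x^\sigma)+\epsilon\sigma c.$$
As $J$ and $\sigma$ vary, the interiors of the sets $\sigma\psi(J)$ partition $[-1,1)$ up to a finite set. The same holds for their translates $\epsilon\sigma\psi(gJ)$. These translations therefore define an IET $\bar g$ of $[-1,1)$ such that
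\begin{equation}\label{semi}
\Phi(g\xi)=\bar g(\Phi(\xi))\qquad\text{whenever }\Phi(\xi)\notin\pm\psi(B(g)\cup\{1\}).
\end{equation}
It follows that the IETs $\overline{gh}$ and $\bar g\bar h$ agree outside a finite set, and hence everywhere. So $g\mapsto\bar g$ is an action.

If $\bar g$ has a fixed point, it has uncountably many. Only countably many fibers of $\psi$ contain more than one point. So $\bar g$ fixes some $t\notin\pm\psi(B(g)\cup\{1\})$ for which $\Phi^{-1}(t)$ is a single side $x^\sigma$. By \eqref{semi}, $g$ fixes $x^\sigma$. As $x\notin B(g)$, it fixes $x$, and so $g=\id$. The action is thus free, and we rescale $[-1,1)$ to $I$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{reduction}.}
Apply Lemma \ref{trichotomy} to a group $G$ that acts freely. Case (b) cannot occur, since the map $g$ would be non trivial and would have a fixed point in $\overline{gV}$. Case (c) is Lemma \ref{measure}. In case (a), a finite index subgroup $H$ embeds in $\R$ by Lemma \ref{side}. The abstract group $\R$ embeds in $\R/\Z$, because it is isomorphic to a $\Q$-linear complement of $\Q$ in $\R$. So $H$ has a free action by rotations, and we conclude by Lemma \ref{induce}. \qed

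\section{Proofs of Proposition \ref{index} and Theorem \ref{rigid}.}

\subsection{The two limits attached to an aperiodic map.}
Let $f\in\PC$ be aperiodic, $s$ a gluing and $x\in I$. For $|k|$ large, the point $f^kx$ lies outside the finite set $\Supp(s)\cup\Disc(f)$. Then \eqref{cont} gives
$$f^{-k}s(f^kx)=f^{-k}s_0(f^kx)=f^{-k-1}s_0(f^{k+1}x).$$
So this sequence of pairs is eventually constant in each direction, and its two limits do not depend on $s$.

\begin{defi}
We set
$$s_f^\pm(x)=\lim_{k\to\pm\infty}f^{-k}s(f^kx)\qquad\text{and}\qquad Z(f)=\{x\in I: s_f^+(x)\neq s_f^-(x)\}.$$
\end{defi}

The set $Z(f)$ takes the place of the growth rates of discontinuities along orbits, which are used in Section 3 of \cite{GL}, after Novak \cite{No} and Minakawa \cite{Mi}.

\begin{lemm}\label{limits}
Let $f\in\PC$ be aperiodic.
\begin{enumerate}
\item $Z(f^p)=Z(f)$ for $p\neq0$, and $Z(gfg^{-1})=gZ(f)$ for $g\in\PC$.
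\item $Z(f)$ is a union of at most $d(f)$ orbits of $f$.
\item If $Z(f)=\emptyset$, then $s_f^+$ is an $f$-invariant gluing. It is oriented if $f\in\iet$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Replacing $f$ by $f^p$ keeps the two limits if $p>0$ and exchanges them if $p<0$. Computing the limits for $gfg^{-1}$ with the gluing $g\cdot s_0$, we get
\begin{equation}\label{equiv}
s^\pm_{gfg^{-1}}(gx)=g\,s_f^\pm(x).
\end{equation}

(2) By Item (1), $Z(f)$ is $f$-invariant. By \eqref{cont},
\begin{equation}\label{tails}
\begin{aligned}
s_f^+(x)&=s_0(x)&&\text{if }f^kx\notin\Disc(f)\text{ for all }k\geq0,\\
s_f^-(x)&=s_0(x)&&\text{if }f^kx\notin\Disc(f)\text{ for all }k<0.
\end{aligned}
\end{equation}
So every orbit in $Z(f)$ meets $\Disc(f)$.

\smallskip
(3) Let $s=s_f^+=s_f^-$. Only finitely many points meet $\Disc(f)$ both in the future and in the past. By \eqref{tails}, $s$ agrees with $s_0$ outside a finite set $F$. If $x\neq y$, then for large $k$ the pairs $s(x)$ and $s(y)$ are the images under $f^{-k}$ of $s_0(f^kx)$ and $s_0(f^ky)$, so they are disjoint. Thus the pairs $s(x)$, $x\in F$, are $\#F$ disjoint pairs among the $2\#F$ sides of the points of $F$, and they exhaust these sides. Hence $s$ is a gluing. It is $f$-invariant by \eqref{equiv} with $g=f$. If $f\in\iet$, then $f^{-k}((f^kx)^+)=x^+$, so $s$ is oriented.
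\end{proof}

The following lemma recasts the argument that proves Theorem 2 of \cite{GL}.

\begin{lemm}\label{spread}
Let $G<\PC$ be a group whose finitely generated subgroups are virtually abelian. If an aperiodic element $f\in G$ preserves a gluing $s$, then $G$ preserves $s$.
\end{lemm}

\begin{proof}
Let $g\in G$. As $\langle f,g\rangle$ is virtually abelian, there is $p\geq1$ such that $f^p$ commutes with $h=gf^pg^{-1}$. Then $f^p$ preserves both $s$ and $h\cdot s$, so $h\cdot s=s$ by Properties \ref{glue} (c). Now the aperiodic map $h$ preserves both $s$ and $g\cdot s$, so $g\cdot s=s$.
\end{proof}

\subsection{Proof of Proposition \ref{index}.}
By Proposition \ref{reduction} and (C), the finitely generated subgroups of $G$ are virtually abelian. By freeness, $f$ is aperiodic. We claim that $Z(f)=\emptyset$.

\begin{quote}
Suppose that $x\in Z(f)$. Let $C$ be the group of those $g\in G$ such that $gf^pg^{-1}=f^q$ for some non zero $p$ and $q$. By Lemma \ref{limits} (1), $C$ preserves $Z(f)$. By freeness, distinct cosets $\langle f\rangle c$ give distinct orbits $\langle f\rangle cx$. So $[C:\langle f\rangle]\le d(f)$, by Lemma \ref{limits} (2).

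Let $g\in G$, and let $A$ be an abelian subgroup of finite index in $\langle f,g\rangle$. It contains a non trivial power of $f$, so $A\subseteq C$. Hence $\langle f\rangle\cap A$ has finite index in $A$, and $\langle f\rangle$ has finite index in $\langle f,g\rangle$. The same then holds for $g\langle f\rangle g^{-1}$, so these two cyclic groups intersect non trivially, that is, $g\in C$. We get $G=C$, which contradicts $[G:\langle f\rangle]>d(f)$.
\end{quote}

By Lemmas \ref{limits} (3) and \ref{spread}, $G$ preserves a gluing $s$. It is unique by Properties \ref{glue} (c), and it is oriented if $G<\iet$. Let $n$ be the number of circles of $I_s$. Items (1) and (2) of Theorem \ref{rigid} follow from Properties \ref{glue} (a) and (d). Any other conjugacy as in Item (1) defines an invariant gluing, which must be $s$; so $n$ is determined.

For Item (3), choose one circle $S$ in each $G$-orbit of circles of $I_s$, and let $H$ be its stabilizer. By (A), $H$ is abelian and preserves the orientation of $S$. It contains some $f^p$ with $p\geq1$, which is piecewise $C^2$ in the arc length of $S$. By (B), a homeomorphism $\varphi:S\to\R/\Z$ conjugates $f^p$ to an irrational rotation. An orientation preserving homeomorphism that commutes with an irrational rotation is a rotation. So $\varphi$ conjugates all of $H$ to rotations.

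For each other circle $S'$ in the orbit of $S$, choose $t\in G$ with $tS=S'$, and use $\varphi t^{-1}$ as a coordinate on $S'$. In these coordinates, every element of $G$ maps each circle to its image by a rotation. Identifying the $n$ copies of $\R/\Z$ affinely with the intervals $I_i$, we obtain an element of $\PC$ that conjugates $G$ into $G_n$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{rigid}.}
The group $G$ has an infinite finitely generated subgroup. By Proposition \ref{reduction} and (C), this subgroup is virtually abelian, so it contains an element $f$ of infinite order. As $G$ is not virtually cyclic, $[G:\langle f\rangle]=\infty$ and Proposition \ref{index} applies. \qed

\begin{rema}
Some regularity is needed in Item (3). Blowing up one orbit of a free action of $\Z^2$ by rotations gives a free, non minimal action by circle homeomorphisms. By uniqueness of the invariant gluing, a conjugacy in $\PC$ into $G_n$ would be a topological conjugacy to a group of rotations, which is impossible.
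\end{rema}

\section{Proof of Theorem \ref{bound}.}

Let $s$ be the $G$-invariant gluing, $F=\Supp(s)$ and $\nu=\#F$. We have $n(G)\le\max(1,\nu)$, and $d(g)\le2\nu$ for all $g\in G$ by Properties \ref{glue} (b). The stabilizer of a circle has index at most $n(G)$ and is abelian by (A). So it suffices to prove $\nu\le\frac32d^2$. We use the averaging argument behind the isoperimetric inequality of Coulhon and Saloff-Coste \cite{CSC}.

Let $T$ be the given generating set and $|\cdot|$ the word length. There are distinct elements $g_0,g_1,\dots$ of $G$ with $|g_i|\le\sqrt{2i}$.

\begin{quote}
If $T$ is infinite, take $g_0=\id$ and the other $g_i$ in $T$. If $T$ is finite, list $G$ by non decreasing length. If $|g_i|=r$, then (D) gives $i\geq1+2+\dots+r\geq r^2/2$.
\end{quote}

The sets $F$ and $g_i^{-1}F$ have the same cardinality, so Properties \ref{glue} (b) gives
$$\#\{x\in F: g_ix\notin F\}=\tfrac12\#(F\triangle g_i^{-1}F)\le\tfrac12d(g_i)\le\tfrac d2\sqrt{2i}.$$
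For $x\in F$, the $3\nu$ points $g_ix$, $0\le i<3\nu$, are distinct by freeness. At least $2\nu$ of them lie outside $F$. Summing over $x$, we obtain
$$2\nu^2\le\frac d2\sum_{i=0}^{3\nu-1}\sqrt{2i}\le\frac d2\int_0^{3\nu}\sqrt{2t}\,dt=\sqrt6\,d\,\nu^{3/2}.$$
Hence $\nu\le\frac32d^2$.

\medskip
For the last assertion, let $d=3m$. Take a free action of $(m\Z)^2$ by rotations and induce it to $\Z^2$ as in Lemma \ref{induce}. Use the coset representatives $(i,j)$, $0\le i,j<m$, listed in increasing order of $i+mj$. The image $G$ acts freely and lies in $G_{m^2}$, so $n(G)=m^2=d^2/9$.

Call a row the $m$ consecutive intervals with a given $j$. In each row, the generator $(1,0)$ is a single translation on the first $m-1$ intervals and has two pieces on the last one. The generator $(0,1)$ is a single translation on the first $m-1$ rows and has two pieces on each interval of the last row. So the generators have at most $3m$ and $2m+1\le3m$ discontinuities respectively. \qed

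\section{Proofs of Proposition \ref{flexible}, Theorem \ref{holder} and the corollaries.}

\subsection{Proof of Proposition \ref{flexible}.}
Each conclusion of Theorem \ref{rigid} provides an invariant gluing, and so a bound on the number of discontinuities by Properties \ref{glue} (b). It is therefore enough to construct the actions.

\smallskip
$\bullet$ \emph{$\Gamma$ is virtually cyclic.} Let $\lambda_1,\lambda_2,\lambda_3>0$ be linearly independent over $\Q$, with sum $1$. Let $f$ be the IET that reverses the order of three consecutive intervals of these lengths. Put $u=\lambda_2+\lambda_3$ and $v=\lambda_1+\lambda_2$. The translations of $f$ are $u$, $u-v$ and $-v$. No non empty sum of them vanishes, so $f$ is aperiodic.

We have $\Disc(f)=\{0,\lambda_1,v\}$ and $\lambda_1\notin\Z u+\Z v$. So $\lambda_1$ is the only discontinuity in its orbit, and $f$ is a local homeomorphism at all other points of this orbit. Hence $f^k$ is discontinuous at the $k$ points $f^{-j}(\lambda_1)$, $0\le j<k$.

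Choose $z\in\Gamma$ generating a subgroup of finite index, let it act by $f$, and apply Lemma \ref{induce}. The resulting action is free. As $z$ acts on a subinterval by a rescaled copy of $f$, the sequence $d(z^k)$ is unbounded.

\smallskip
$\bullet$ \emph{$\Gamma$ is countable and locally finite.} Write $\Gamma$ as a strictly increasing union of finite groups $\Gamma_k$, with $\Gamma_0=\{1\}$. We construct inductively compatible free actions of the $\Gamma_k$ by IETs, such that $D_k=[0,1/\#\Gamma_k)$ meets each $\Gamma_k$-orbit exactly once.

Suppose that $\Gamma_k$ acts. Let $t_1=1,t_2,\dots,t_m$ represent the cosets $\Gamma_kt$ in $\Gamma_{k+1}$, where $m\geq2$. Cut $D_k$ into half-open intervals $E_1=D_{k+1},E_2,\dots,E_m$ of equal length. Choose bijections $\theta_j:E_1\to E_j$, each made of finitely many translations of intervals $[a,b)$, such that $\theta_1=\id$ and $\theta_2$ has at least $k$ discontinuities. The map
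$$\Theta:\Gamma_{k+1}\times E_1\to I,\qquad\Theta(\gamma t_j,x)=\gamma(\theta_jx)\quad(\gamma\in\Gamma_k)$$
is a bijection. Set $g\,\Theta(h,x)=\Theta(gh,x)$. This is a free action of $\Gamma_{k+1}$ that extends that of $\Gamma_k$, and $D_{k+1}$ meets each orbit once. It is an action by IETs, since each $\Theta(h,\cdot)$ is made of finitely many translations of intervals $[a,b)$. Finally, $t_2$ coincides with $\theta_2$ on $E_1$. The union of these actions has the required properties. \qed

\subsection{Proof of Theorem \ref{holder}.}

\begin{lemm}\label{countable}
A locally finite group $G<\iet$ that acts freely is countable.
\end{lemm}

\begin{proof}
Suppose that $G$ is uncountable. For some $\varepsilon>0$, uncountably many $g\in G$ are translations on $[0,2\varepsilon)$. Among these, uncountably many have $g(0)$ in a common interval of length $\varepsilon$. The numbers $g(0)$ are distinct by freeness. So we can choose three of these elements such that $g_0(0)<g_1(0)<g_2(0)$ are linearly independent over $\Q$.

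For $i=1,2$, put $\tau_i=g_i(0)-g_0(0)\in(0,\varepsilon]$ and $h_i=g_0^{-1}g_i$. For $x\in[0,\varepsilon)$ we have $g_i(x)=g_0(x+\tau_i)$, that is, $h_i(x)=x+\tau_i$. Consider the map equal to $h_1$ on $[0,\tau_2)$ and to $h_2^{-1}$ on $[\tau_2,\tau_1+\tau_2)$. It is the rotation by $\tau_1$ of a circle of length $\tau_1+\tau_2$, and $\tau_1/\tau_2\notin\Q$. So $\langle h_1,h_2\rangle$ has an infinite orbit, a contradiction.
\end{proof}

The implication $(2)\Rightarrow(1)$ is clear. For $(3)\Rightarrow(2)$, a subgroup of $\R/\Z$ acts freely by rotations, and Lemma \ref{induce} treats the groups that contain it with finite index. This includes all finite groups. Countably infinite locally finite groups are treated by Proposition \ref{flexible}.

Assume (1). If $\Gamma$ is locally finite, it is countable by Proposition \ref{reduction} and Lemma \ref{countable}. If $\Gamma$ is virtually cyclic, (3) is clear. Otherwise Theorem \ref{rigid} applies. The stabilizer of one of the circles has finite index and acts freely on it, so it embeds in $\R/\Z$ by (A). \qed

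\subsection{Proofs of the corollaries.}\

\smallskip
\noindent\textbf{Proof of Corollary \ref{sharp}.}
The condition is sufficient by Theorem \ref{rigid}. It is necessary by Lemma \ref{countable} and Proposition \ref{flexible}. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{invariants}.}
A free action of $\Gamma$ by IETs preserves a unique gluing $s$, which is oriented. The group then acts on $I_s$ preserving length and orientation. Choose one circle $S$ in each orbit of circles. Let $H$ be its stabilizer and $\ell$ its length, and let $h\in H$ rotate $S$ by the fraction $\chi(h)$ of a turn. The morphism $\chi$ is injective by freeness. Another choice of $S$ gives a conjugate triple. We obtain a multiset of blocks, and the total length of $I_s$ is $\sum_j[\Gamma:H_j]\,\ell_j=1$.

Consider two actions, with gluings $s$ and $s'$. By uniqueness, an IET that conjugates them sends $s$ to $s'$. So it is an equivariant homeomorphism $I_s\to I_{s'}$ that preserves length and orientation, and the two multisets are equal.

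Conversely, the union of the circles in the orbit of $S$ is the induced space $\Gamma\times_HS$, which depends only on the block. So equal multisets give an equivariant homeomorphism $I_s\to I_{s'}$ that preserves length and orientation. It is locally a translation outside a finite set. It is right continuous because $s$ and $s'$ are oriented. Hence it is an IET.

To realize a given multiset, apply Lemma \ref{induce} to the action of $H_j$ by the rotations $\chi_j$. Rescale the result to an interval of length $[\Gamma:H_j]\,\ell_j$, and put these intervals side by side. \qed

\section{Non free actions: proof of Theorem \ref{nonfree}.}

Let $A<G$ be a free abelian subgroup of finite index, with basis $f_1,\dots,f_r$. Each orbit $Gx$ is a finite union of sets $g(Ax)$, and $g$ maps orbits of cyclic subgroups to orbits of cyclic subgroups. So no $A$-orbit is a finite union of such orbits. In particular, all $A$-orbits are infinite. Hence no point is periodic for all the $f_i$. By (E), the finitely many minimal components of $f_1,\dots,f_r$ cover $I$.

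We claim that $A$ contains an aperiodic element.

\begin{quote}
Let $M$ be a minimal component of $f_i$, and let $A_M$ be the set of elements of $A$ that have a periodic point in $M$. Suppose that $a\in A$ and that $a^p$ fixes $x\in M$, with $p\geq1$. The fixed point set of $a^p$ is $f_i$-invariant and contains some $[x,x+\varepsilon)\subseteq M$. Every $f_i$-orbit in $M$ meets this interval, so $a^p$ fixes $M$ pointwise.

It follows that $A_M$ is a subgroup. It contains no non trivial power of $f_i$, so its rank is less than $r$. Finitely many subgroups of smaller rank cannot cover $\Z^r$, and any $f\in A$ outside all the $A_M$ is aperiodic.
\end{quote}

By Lemma \ref{limits}, the set $Z(f)$ is $A$-invariant and is a finite union of $f$-orbits. An $A$-orbit contained in it would also be a finite union of $f$-orbits, so $Z(f)=\emptyset$. By Lemmas \ref{limits} (3) and \ref{spread}, $G$ preserves an oriented gluing. We conclude by Properties \ref{glue} (d). \qed

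\end{document}
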